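\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Koszulness of Hadamard products with the operad on simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\greg}{\operatorname{Gr}}
\newcommand{\com}{\mathrm{Com}}
\newcommand{\as}{\mathrm{As}}
\newcommand{\lie}{\mathrm{Lie}}
\newcommand{\perm}{\mathrm{Perm}}
\newcommand{\pasc}{\mathrm{Pasc}}
\newcommand{\ctri}{\mathrm{ComTrias}}
\newcommand{\trias}{\mathrm{Trias}}
\newcommand{\dias}{\mathrm{Dias}}
\newcommand{\leib}{\mathrm{Leib}}
\newcommand{\prelie}{\mathrm{PreLie}}
\newcommand{\postlie}{\mathrm{PostLie}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}

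\begin{document}
\maketitle

\begin{abstract}
  Let $P$ be any reduced operad. We show that the bar complexes of its
  Hadamard products with $\pasc$, $\perm$, $\ctri$ and $\com_2$ are
  direct sums of the same complexes, with explicit multiplicities.
  Hence these four products are all Koszul as soon as one of them is.
  We give a necessary and sufficient condition for this, and show that
  it cannot be tested in bounded arity. For every binary quadratic
  operad, one palindromic unimodal polynomial in each arity gives the
  dimensions of the four dual constructions.
\end{abstract}

\section*{Introduction}

Many types of algebras are obtained from classical ones by a Hadamard
product of operads. The product with $\perm$ gives dialgebras, the
product with $\ctri$ gives trialgebras, and the product with $\com_2$
gives pairs of totally compatible structures. The Koszul dual
constructions give pre-algebras, post-algebras and pairs of linearly
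compatible structures, see \cite{BBGN,St,Va08}.

Chapoton \cite{Ch} introduced a fourth factor, the graded operad
$\pasc$ of chains on simplices. The lower half of his diagram of
operads consists of products with $\com$, $\as$ and $\lie$:
\begin{equation*}
  \begin{array}{c|ccc}
    P & \com & \as & \lie\\ \hline
    \pasc\otimes P & \pasc & \trias & \amalg\\
    \perm\otimes P & \perm & \dias & \leib
  \end{array}
\end{equation*}
The duals of $\pasc$, $\trias$ and $\amalg$ are called $\Lambda$, $K$
and $\Pi$. In \cite{Ch}, the middle row is identified over $\QQ$, and
$\Pi$ is shown to be Koszul. The Koszulness of $\pasc$ and $K$, and
the generating series of $\Lambda$, are conjectured there.

Koszulness has since been proved for various families of such
products. The ungraded trialgebras are treated in \cite{LR}, and
$\ctri$ in \cite{CV,Va07}. Vallette \cite{Va08} treats
$\perm^{\otimes r}\otimes\as$ and $\ctri^{\otimes r}\otimes\as$, and
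also finds a Koszul operad whose product with $\perm$ is not Koszul.
For classes of compatible structures see \cite{DK,St,GGZ}, and for
pre-Poisson algebras see \cite{DT}. Oger \cite{Og} relates $\Lambda$
to hypertrees. The weaker question of quadraticity of Hadamard
products is studied in \cite{DGK}.

\bigskip

Here we compare the four products for an arbitrary operad $P$, assumed
only to be reduced: $P(0)=0$ and $P(1)$ is spanned by the unit. Write
$\BB$ for the bar construction. Let $\DD_n$ be the set of partitions
of $\{0,1,\dots,n\}$ without singletons. For $\pi\in\DD_n$ with
$|\pi|$ blocks, put
\begin{equation}
  h_\pi(q)=q^{|\pi|-1}\prod_{B\in\pi}\bigl(1+q+\dots+q^{|B|-2}\bigr).
\end{equation}

\begin{theo}\label{main}
  Let $P$ be a reduced operad over a commutative ring, and $n\geq2$.
  There are complexes $C_\pi(P)$, for $\pi\in\DD_n$, and isomorphisms
  of complexes, natural in $P$,
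  \begin{align*}
    \BB(\perm\otimes P)(n)&\simeq
      \textstyle\bigoplus_\pi h_\pi(1)\,C_\pi(P),\\
    \BB(\ctri\otimes P)(n)&\simeq
      \textstyle\bigoplus_\pi h_\pi(2)\,C_\pi(P),\\
    \BB(\pasc\otimes P)(n)&\simeq
      \textstyle\bigoplus_\pi h_\pi(1+u)\,C_\pi(P),\\
    \BB(\com_2\otimes P)(n)&\simeq
      \textstyle\bigoplus_\pi h_\pi(q)\,C_\pi(P).
  \end{align*}
  The coefficients are multiplicities, in which $u$ and $q$ record the
  gradings of $\pasc$ and $\com_2$. If $\pi$ has one block, then
  $C_\pi(P)=\BB(P)(n)$.
\end{theo}

The operad $\pasc$ is taken here with zero differential. The
isomorphisms are not claimed to respect the symmetric groups.

Theorem \ref{main} is proved in Sections 1 to 4. It implies that the
four Koszulness problems are equivalent. Theorem \ref{crit} adds a
necessary and sufficient condition on the Koszul dual of $P$. For
Koszul $P$, the condition always holds up to arity $4$, and its first
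failure can occur in any arity $N\geq5$.

We then show that all iterated products of the four factors with
$\com$, $\as$ or $\lie$ are Koszul over $\ZZ$. This contains the
conjectures of \cite{Ch}, which are graded analogues of results of
\cite{LR,Va07}. The last section compares the dimensions of the dual
operads, with no Koszulness assumption.

\section{Systems $G_\pi$}

In Sections 1 to 4, $k$ is a commutative ring. All operads are reduced
operads in graded $k$-modules, with zero differential.

\subsection{Bar complexes with coefficients}

Let $I$ be a set with $n\geq2$ elements. A \emph{tree} has its legs
labelled by $I\sqcup\{0\}$. The leg $0$ is the root, drawn at the
bottom, and the other legs are the leaves. Each vertex $v$ has one
output and a set $\inp(v)$ of at least two inputs; together these are
its \emph{flags}. The word \emph{edge} means internal edge. We write
$T\to T'$ when $T'$ is obtained from $T$ by contracting edges. We
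regard $\DD_n$ as a set of partitions of $I\sqcup\{0\}$.

A \emph{system} is a functor from this poset of trees to graded
$k$-modules, in the spirit of the sheaves of \cite{GK}. An operad $R$
gives the system $R(T)=\bigotimes_v R(\inp(v))$.

The bar complex is $\BB(P)(I)=\bigoplus_T\BB_T(P)$, with
$\BB_T(P)=\bigotimes_v sP(\inp(v))$ and $s$ the suspension. Its
differential is the sum of the contractions
$d_e:\BB_T(P)\to\BB_{T/e}(P)$. For a system $X$, put
\begin{equation}
  \BB(P;X)=\bigoplus_T X(T)\otimes\BB_T(P),\qquad
  d=\sum_e X(T\to T/e)\otimes d_e .
\end{equation}
This is additive in $X$, and exact in $X$ if $k$ is a field.
Reordering tensor factors gives $\BB(R\otimes P)(I)=\BB(P;R)$. So it
is enough to decompose the four \emph{systems} $\perm$, $\ctri$,
$\pasc$ and $\com_2$.

\subsection{Underlying modules and contractions}

Let $\pi$ be any partition of $I\sqcup\{0\}$. The \emph{hull} of a
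block $B$ in a tree $T$ is the set of vertices lying on a path between
two distinct legs of $B$. It is empty if $B$ is a singleton. The tree
\emph{separates} $\pi$ if the hulls are pairwise disjoint. A
contraction maps hulls onto hulls. So if $T\to T'$ and $T'$ separates
$\pi$, then so does $T$.

A vertex $v$ is \emph{free} if it lies in no hull. All the legs of a
block $B$ then lie behind a single flag of $v$, written $v\to B$.
Likewise $v\to f$ is the flag of $v$ pointing towards a flag $f$.

A \emph{flow} at $v$ is a $k$-valued function on the flags of $v$
whose value at the output is the sum of its values at the inputs. Let
$N_v$ be the module of flows. The values at all flags but one are
coordinates on $N_v$, whichever flag is omitted. This symmetry is the
one behind the anticyclic structure of $\perm$ \cite{Ch05}.

\begin{defi}
  If $T$ separates $\pi$, put $G_\pi(T)=\bigotimes_{v\text{ free}}N_v$.
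  Otherwise put $G_\pi(T)=0$. When $T\to T'$ and $T'$ separates $\pi$,
  the image of $\bigotimes a_v$ is the product of the following
  contributions of the vertices $x$ of $T'$. Let $C$ be the preimage
  of $x$ in $T$.
  \begin{itemize}
  \item If $x$ is free, it carries the flow
    $f\mapsto\prod_{v\in C}a_v(v\to f)$.
  \item If $x$ is in the hull of $B$, it contributes the scalar
    $\prod_{v\in C,\ v\text{ free}}a_v(v\to B)$.
  \end{itemize}
\end{defi}

The first formula defines a flow, by induction on $|C|$. Substituting
it in either formula gives that formula for a composite contraction.
Thus $G_\pi$ is a system, and we put
\begin{equation}
  C_\pi(P)=\BB(P;G_\pi).
\end{equation}
If $\pi$ has one block, then $G_\pi$ is the constant system $k$, and
$C_\pi(P)=\BB(P)(I)$.

Omitting the outputs gives the \emph{standard basis} of $G_\pi(T)$. It
is indexed by the choices of one input at each free vertex.

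\subsection{Removal of singletons}

\begin{prop}\label{single}
  Let $\{i\}$ be a block of $\sigma$. For each other block $B$, let
  $\sigma_B$ be obtained by merging $\{i\}$ and $B$. Then
  $G_\sigma\simeq\bigoplus_B G_{\sigma_B}$.
\end{prop}
\begin{proof}
  Suppose that $T$ separates $\sigma_B$. The vertices that are free
  for $\sigma$ but not for $\sigma_B$ form a path, possibly empty. It
  runs from $i$ to the hull of $B$, or to the leg $B$ if $B$ is a
  singleton. Define $p_B:G_\sigma(T)\to G_{\sigma_B}(T)$ by replacing
  $a_v$ with $a_v(v\to B)$ at these vertices. For other trees put
  $p_B=0$.

  Let $T\to T'$, with $T'$ separating $\sigma_B$. In both composites
  $G_\sigma(T)\to G_{\sigma_B}(T')$, a free vertex $v$ whose image is
  in the hull of $B\cup\{i\}$ contributes $a_v(v\to B)$. The other
  vertices are unaffected by $p_B$. So $p_B$ is a morphism of systems.

  Now let $T$ separate $\sigma$. At each free vertex, take coordinates
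  by omitting the flag that points towards $i$. A basis element of
  $G_\sigma(T)$ is then a choice, at each free vertex, of a flag
  pointing away from $i$. Start at the leg $i$ and follow the chosen
  flags. The walk ends on reaching a hull or a singleton leg, and so
  determines a block $B$. The tree separates $\sigma_B$. The map $p_B$
  restricts the choice to the remaining free vertices, and the other
  maps $p_{B'}$ send it to zero. Conversely, $B$ and the restricted
  choice determine the original choice. Hence $(p_B)_B$ is a bijection
  on bases.
\end{proof}

For $\pi\in\DD_n$, put $m(\sigma,\pi)=0$ unless $\sigma$ refines
$\pi$. If it does, put $m(\sigma,\pi)=\prod_{B\in\pi}m_B$. Here $m_B$
is $|B|-1$, $1$ or $0$, according as $B$ contains no, one, or several
non-singleton blocks of $\sigma$.

\begin{prop}\label{mult}
  We have $G_\sigma\simeq\bigoplus_{\pi\in\DD_n}m(\sigma,\pi)\,G_\pi$.
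\end{prop}
\begin{proof}
  This is clear if $\sigma$ has no singleton. By Proposition
  \ref{single} and induction, it suffices to check that
  $m(\sigma,\pi)=\sum_C m(\sigma_C,\pi)$ when $\sigma$ refines $\pi$.
  Only the blocks $C$ contained in the block $B\ni i$ of $\pi$ count.
  If $\sigma$ is discrete on $B$, there are $|B|-1$ of them, each
  giving $m_B=1$. If $\sigma$ has one non-singleton block in $B$, that
  block gives $1$ and the others give $0$. In the remaining case all
  give $0$.
\end{proof}

From now on, a partition $\sigma$ of $I$ is extended by the singleton
$\{0\}$, and $|\sigma|$ counts its blocks in $I$. Summing over the
partitions of $I$, we have
\begin{equation}\label{sum}
  \sum_\sigma m(\sigma,\pi)\,u^{n-|\sigma|}=h_\pi(1+u).
\end{equation}
Indeed the sum factors over the blocks of $\pi$. With $q=1+u$, a block
of size $b$ gives
\begin{align*}
  b-1+\sum_{j\geq2}\tbinom{b-1}{j}u^{j-1}&=1+q+\dots+q^{b-2}
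    &&\text{if it contains }0,\\
  b-1+\sum_{j\geq2}\tbinom{b}{j}u^{j-1}&=q+q^2+\dots+q^{b-1}
    &&\text{otherwise.}
\end{align*}

\section{Operads $\perm$ and $\ctri$}

\subsection{Markings}

The module $\ctri(I)$ has as basis the nonempty subsets of $I$. The
composite $S\circ_i S'$ is $(S\setminus\{i\})\cup S'$ if $i\in S$, and
is $S$ otherwise. The singletons span the suboperad $\perm$.

A basis element of $\ctri(T)$ is thus a \emph{marking}: a nonempty set
$S_v$ of marked inputs at each vertex. Let $I_v$ be the set of leaves
above $v$, and $M_v\subset I_v$ the set of those reached from $v$
through marked inputs. This identifies markings with the families of
nonempty sets $M_v\subset I_v$ such that
\begin{equation}\label{coh}
  M_v\cap I_w\in\{\emptyset,M_w\}\quad\text{whenever $w$ is above $v$.}
\end{equation}
Contracting an edge $e$ from $w$ down to $v$ forgets $M_w$. The
\emph{type} of a marking is the finest partition of $I$ in which each
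$M_v$ lies in a block.

\begin{prop}\label{mark}
  The contraction of $e$ preserves the type, unless $e\notin S_v$ and
  $|S_w|\geq2$, in which case it strictly refines it. The markings of
  type $\sigma$, taken modulo those of finer type, form a system
  isomorphic to $G_\sigma$.
\end{prop}
\begin{proof}
  The blocks of the type are the sets of leaves connected to each
  other by marked inputs. If $e\in S_v$, then $M_w\subset M_v$, and
  forgetting $M_w$ changes nothing. If $e\notin S_v$, then $M_w$ is a
  block, which breaks into $|S_w|$ blocks. This proves the first
  assertion.

  Consider a marking of type $\sigma$. Distinct hulls lie in distinct
  marked components, so $T$ separates $\sigma$. At a vertex in the
  hull of $B$, the marked inputs are those leading to $B$. At a free
  vertex exactly one input is marked. Conversely, these rules turn any
  choice of inputs at the free vertices into a marking of type
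  $\sigma$. So these markings correspond to the standard basis of
  $G_\sigma(T)$.

  It remains to compare contractions. If $v$ and $w$ are free, both
  systems use the composition of $\perm$. If they are in the same
  hull, the choices are unchanged. If only $w$ is free, its choice is
  forgotten, in agreement with $a_w(e)=1$. In the remaining cases $w$
  is the lowest vertex of its hull, so $|S_w|\geq2$. If $v$ is free,
  the type is preserved exactly when $v$ chooses $e$, which gives the
  factor $a_v(e)$. If $v$ is in another hull, both maps are zero.
\end{proof}

In particular $\perm=G_\sigma$ for the discrete partition $\sigma$.
Proposition \ref{mult} then gives the first isomorphism of Theorem
\ref{main}.

\subsection{Decomposition}

\begin{prop}\label{ctri}
  The system $\ctri$ is isomorphic to $\bigoplus_\sigma G_\sigma$,
  where $\sigma$ runs over the partitions of $I$.
\end{prop}
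\begin{proof}
  Let $F_\sigma$ and $F'_\sigma$ be the subsystems spanned by the
  markings whose type refines, respectively strictly refines,
  $\sigma$. It suffices to find a section of each projection
  $F_\sigma\to F_\sigma/F'_\sigma=G_\sigma$, since the sum of these
  sections is then unitriangular.

  We use operators modelled on the Tits product of faces of the braid
  arrangement. For $U\subset I$, let $\delta_U$ replace each $M_v$
  that meets $U$ by $M_v\cap U$, and leave the others unchanged. This
  preserves \eqref{coh} and commutes with forgetting a set. So
  $\delta_U$ is an endomorphism of the system. It fixes a marking of
  type $\tau$ if $U$ is a union of blocks of $\tau$. Otherwise it
  strictly refines the type. Accordingly $1-\delta_U$ acts on
  $F_\tau/F'_\tau$ by $0$ or by $1$.

  Let $\theta$ be the product, in any order, of the $1-\delta_U$ such
  that $U$ is not a union of blocks of $\sigma$. It acts by $1$ on
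  $F_\sigma/F'_\sigma$, and by $0$ on $F_\tau/F'_\tau$ for every
  $\tau$ strictly finer than $\sigma$. Hence $\theta^n$ kills
  $F'_\sigma$ and induces the required section.
\end{proof}

Proposition \ref{mult} and \eqref{sum} at $u=1$ now give the second
isomorphism of Theorem \ref{main}.

\section{Operad $\pasc$}

\subsection{Composition}

The module $\pasc(I)$ is spanned by the oriented simplices
$[i_0,\dots,i_p]$ on $I$, of degree $p$. The composition of
\cite[\S2.2]{Ch} reads
\begin{equation}\label{pasc}
  [i_0,\dots,i_{p-1},i]\circ_i[j_0,\dots,j_r]
  =[i_0,\dots,i_{p-1},j_0,\dots,j_r].
\end{equation}
If $i$ does not occur in the simplex $x$, then
$x\circ_i[j_0,\dots,j_r]$ is $x$ for $r=0$, and $0$ for $r>0$.

\subsection{Decomposition}

\begin{prop}
  The system $\pasc$ is isomorphic to
  $\bigoplus_\sigma u^{n-|\sigma|}G_\sigma$, where $\sigma$ runs over
  the partitions of $I$.
\end{prop}
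\begin{proof}
  We may take $k=\ZZ$. Up to sign, $\pasc(T)$ has the markings as a
  basis. By Proposition \ref{mark}, a contraction agrees up to sign
  with that of $\ctri$ when the type is preserved, and is zero
  otherwise. We only have to remove the signs.

  For a marked input $f$, choose a leaf $\bar f$ reached from $f$
  through marked inputs, with $\bar f=f$ if $f$ is a leaf. View leaves
  as basis vectors of $\ZZ^I$. To $x_v=[f_0,\dots,f_p]$ attach
  \begin{equation*}
    \omega(x_v)=(\bar f_1-\bar f_0)\wedge\dots\wedge
    (\bar f_p-\bar f_{p-1}),
  \end{equation*}
  and put $\omega(\bigotimes x_v)=\bigwedge\omega(x_v)$. This is
  alternating in the entries of each simplex, and respects the Koszul
  sign rule.

  By induction from the leaves, the vectors contributed by $w$ and by
  the vertices reached from $w$ through marked inputs form a basis of
  the sum-zero lattice in $\ZZ^{M_w}$. Therefore
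  $\omega(\bigotimes x_v)$ does not depend on the choices of $\bar f$.
  For a marking of type $\sigma$, it generates the top exterior power
  of the lattice of vectors with sum zero on each block. This lattice
  has rank $n-|\sigma|$ and does not depend on $T$.

  A contraction that preserves the type preserves $\omega$. For a
  marked edge $i$, this follows from \eqref{pasc} on choosing
  $\bar i=\bar j_0$. For an unmarked edge, the upper simplex has degree
  zero and contributes $1$. Now fix a generator $\omega_\sigma$ for
  each $\sigma$, and orient each marking of type $\sigma$ so that
  $\omega=\omega_\sigma$. All signs then disappear.
\end{proof}

Together with Proposition \ref{mult} and \eqref{sum}, this gives the
third isomorphism of Theorem \ref{main}.

\section{Operad $\com_2$}

The module $\com_2(I)$ consists of the polynomials of degree less than
$|I|$ in one variable, and composition is multiplication
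\cite{DK,St}. The polynomial degree is an extra grading, which creates
no signs. Thus $\com_2(T)$ consists of the polynomials in variables
$z_v$ that have degree less than $|\inp(v)|$ in each $z_v$. A
contraction identifies variables.

\subsection{Morphisms from $G_\pi$}

Let $\pi\in\DD_n$, let $B_0$ be the block containing $0$, and let $T$
separate $\pi$. Every vertex bearing a leg is then in a hull.

Fix an ordering $b_1,b_2,\dots$ of each block $B$, independent of $T$.
For $3\leq j\leq|B|$, let $x_j(B)$ be the vertex at which the path
from $b_j$ meets the subtree spanned by $b_1,\dots,b_{j-1}$. A vertex
of the hull with $d$ flags leading to $B$ occurs exactly $d-2$ times
among the $x_j(B)$.

For $B\neq B_0$, let $\lambda(B)$ be the lowest vertex of the hull.
Let $c$ be a standard basis element of $G_\pi(T)$. Descend from
$\lambda(B)$, passing through each free vertex that is entered by its
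chosen input. Let $\nu(B)$ be the first vertex that is not passed
through. It exists because the root vertex is not free. Given integers
$0\leq r_B\leq|B|-2$, put
\begin{equation}
  \Psi_{\pi,r}(c)=\prod_{B\neq B_0}\bigl(z_{\lambda(B)}-z_{\nu(B)}\bigr)
  \;\prod_{B\in\pi}\ \prod_{j=3}^{r_B+2}z_{x_j(B)} .
\end{equation}

\begin{prop}
  $\Psi_{\pi,r}$ is a morphism of systems $G_\pi\to\com_2$.
\end{prop}
\begin{proof}
  We first bound the degree in $z_v$. At most one descent arrives
  through a given input, since following the choices upwards recovers
  its block. If $v$ is free, the descents stopping at $v$ use unchosen
  inputs, so the degree is at most $|\inp(v)|-1$. Suppose that $v$ is
  in the hull of $B$, with $p$ inputs leading to $B$. Descents arrive
  through the other inputs, and contribute at most $|\inp(v)|-p$. The
  factors attached to $B$ contribute at most $(p-2)+1$ if
  $v=\lambda(B)$, and at most $(p+1)-2$ otherwise. The total is again
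  at most $|\inp(v)|-1$.

  Now contract an edge $e$ from $w$ down to $v$. The element $c$ goes
  to zero exactly when $w=\lambda(B)$ and $v=\nu(B)$ for some $B$. In
  that case the polynomial also goes to zero. Otherwise $c$ goes to a
  basis element, and $\lambda(B)$ and $x_j(B)$ map to the
  corresponding vertices of $T/e$.

  The same holds for $\nu(B)$. Indeed, if $v$ and $w$ are free, a
  descent passes through the merged vertex exactly when it passed
  through $v$. If $v$ is in a hull, every descent entering $w$ or $v$
  stops at one of them. Finally, if $v$ is free and $w=\lambda(B)$,
  then $v$ chooses $e$. The descent of $B$ continues below $v$, and
  every other descent entering $v$ or $w$ stops there.
\end{proof}

\subsection{Decomposition}

\begin{prop}
  The sum $\Psi:\bigoplus_{\pi,r}G_\pi\to\com_2$ is an isomorphism.
\end{prop}
\begin{proof}
  By the decomposition of $\perm$, both sides are free of rank
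  $\prod_v|\inp(v)|$ at $T$. As $\Psi$ is defined over $\ZZ$, it
  suffices to prove injectivity over every field. We use induction on
  the number of edges. An element of the kernel at $T$ is then killed
  by every contraction, and so is each of its components.

  Let $T$ separate $\pi$. If a hull contains an edge, its contraction
  is bijective on $G_\pi(T)$. If there are free vertices, choose one,
  $v$, adjacent to at most one other free vertex. It bears no leg, so
  all its flags but at most one are edges ending in hulls. Contracting
  these edges evaluates $a_v$ on them, and these maps are jointly
  injective.

  So only a partition for which each vertex of $T$ is an entire hull
  can contribute to the kernel. There is at most one such $\pi$. Its
  blocks correspond to the vertices, $G_\pi(T)=k$, and
  \begin{equation*}
    \Psi_{\pi,r}(1)=\prod_{\text{edges }w\to v}(z_w-z_v)\;\prod_B z_B^{r_B}.
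  \end{equation*}
  These polynomials are linearly independent.
\end{proof}

The degree of $\Psi_{\pi,r}$ is $|\pi|-1+\sum r_B$, so the graded
multiplicity of $G_\pi$ is $h_\pi(q)$. This completes the proof of
Theorem \ref{main}.

\section{Koszulness}

In this section $k$ is a field, of any characteristic. The operad $P$
has a weight grading, positive in arities at least $2$, which
$R\otimes P$ inherits. For binary operads, the weight in arity $n$ is
$n-1$.

We grade bar complexes by the weight minus the number of vertices. The
differential then has degree $+1$. The operad $P$ is \emph{Koszul in
  arity $n$} if $H^b\BB(P)(n)=0$ for all $b>0$. It is Koszul if this
holds in every arity. We write $P^{\vee}=H^0\BB(P)$ for the Koszul
dual cooperad. For $P$ finitely generated, binary and quadratic, this
is the linear dual of $P^!$, up to suspension. See \cite{GK,Fr}.

\subsection{A resolution of $G_\pi$}

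Let $\pi\in\DD_n$. A \emph{Greg tree} for $\pi$ is a tree in which two
legs are attached to the same vertex exactly when they are in the same
block. Its vertices without legs are called \emph{black}. Complexes of
such trees, with constant coefficients, occur in the twisting of
$\prelie$ \cite{DK2,La}.

For a tree $\Gamma$, let $Y_\Gamma$ be the system equal to $k$ on the
trees $T$ with $T\to\Gamma$, with identity maps, and to $0$ elsewhere.
If $\Gamma=\Gamma'/e$, there is a projection
$Y_\Gamma\to Y_{\Gamma'}$. Let $\det\Gamma$ be the top exterior power
of the vector space on the edges of $\Gamma$. Put
\begin{equation*}
  Y^b_\pi=\bigoplus_\Gamma Y_\Gamma\otimes\det\Gamma,
\end{equation*}
summed over the Greg trees with $b$ black vertices. Let
$\delta:Y^b_\pi\to Y^{b+1}_\pi$ be the sum of the projections,
tensored with $e\wedge{}$.

\begin{prop}\label{resol}
  There is an exact sequence
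  $0\to G_\pi\to Y^0_\pi\to Y^1_\pi\to\cdots$.
\end{prop}
\begin{proof}
  Order the blocks other than $B_0$. For $\Gamma$ without black
  vertices, let $o_\Gamma\in\det\Gamma$ be the product of the outputs
  of the corresponding vertices, in this order. Let $\varepsilon$ be
  the sum of the contractions $G_\pi(T)\to G_\pi(\Gamma)=k$, tensored
  with $o_\Gamma$.

  Let $\Gamma'$ have one black vertex, with output $e_0$, inputs
  $e_1,\dots,e_d$ and flow $a$. The product $o_{\Gamma'/e_j}$ is
  obtained from $o_{\Gamma'/e_0}$ by replacing $e_j$ with $e_0$. So the
  $\Gamma'$-component of $\delta\varepsilon(a)$ is
  \begin{equation*}
    \bigl(a(e_0)-a(e_1)-\dots-a(e_d)\bigr)\,e_0\wedge o_{\Gamma'/e_0}=0 .
  \end{equation*}
  By functoriality, $\delta\varepsilon=0$ on all trees.

  Fix a tree $T$ separating $\pi$; on other trees all terms vanish.
  Form a connected graph $\widehat T$ by deleting the edges inside the
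  hulls and identifying all hull vertices to one vertex $*$. The Greg
  trees $\Gamma$ with $T\to\Gamma$ are obtained by contracting the
  hulls and a set $A$ of edges that contains no cycle of $\widehat T$.
  Under this bijection, $Y^\bullet_\pi(T)$ is the augmented chain
  complex of the simplicial complex of forests of $\widehat T$, with
  the spanning trees in degree $b=0$. The independence complex of a
  matroid is shellable, so its reduced homology lies in top dimension
  \cite{Bj}. This gives exactness for $b>0$.

  In a spanning tree $A$, each free vertex has a first edge on its
  path to $*$. Call the vertex \emph{descending} if this edge is its
  output. The spanning trees $A_c$ without descending vertices
  correspond to the standard basis elements $c$. The coefficient of
  $\varepsilon(c)$ at $A_{c'}$ is $\pm1$ if $c=c'$, and $0$ otherwise.
  It remains to see that a cycle is determined by its coefficients at
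  the $A_c$.

  Let $v$ be a descending vertex of $A$ with no descending vertex
  above it. No input of $v$ is in $A$, so removing the output of $v$
  isolates $v$. The cycle condition at the resulting forest expresses
  the coefficient of $A$ through those of spanning trees with fewer
  descending vertices. We conclude by induction.
\end{proof}

\subsection{The criterion}

Let $\greg_\pi(P)$ be the complex with terms
\begin{equation*}
  \greg^b_\pi(P)=\bigoplus_\Gamma
  \Bigl(\bigotimes_{v\in\Gamma}P^\vee(\inp(v))\Bigr)\otimes\det\Gamma ,
\end{equation*}
summed over the Greg trees for $\pi$ with $b$ black vertices. Its
differential is the sum, over all $\Gamma=\Gamma'/e$, of the
decomposition map of $P^\vee$ along $e$, tensored with $e\wedge{}$.

\begin{theo}\label{crit}
  The following conditions on $P$ are equivalent.
  \begin{enumerate}
  \item One of $\pasc\otimes P$, $\perm\otimes P$, $\ctri\otimes P$,
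    $\com_2\otimes P$ is Koszul.
  \item All four are Koszul.
  \item $P$ is Koszul, and $H^b\greg_\pi(P)=0$ for all $b>0$, all $n$
    and all $\pi\in\DD_n$.
  \end{enumerate}
  The first two conditions are also equivalent in each arity
  separately.
\end{theo}
\begin{proof}
  All multiplicities in Theorem \ref{main} are nonzero. So each of the
  four products is Koszul in arity $n$ exactly when $H^bC_\pi(P)=0$
  for all $b>0$ and $\pi\in\DD_n$. For the one-block partitions, this
  says that $P$ is Koszul.

  Assume now that $P$ is Koszul. The complex $\BB(P;Y_\Gamma)$ is
  $\bigotimes_{v\in\Gamma}\BB(P)(\inp(v))$. Its cohomology is
  $\bigotimes_v P^\vee(\inp(v))$, in degree $0$. The projections
  $Y_\Gamma\to Y_{\Gamma'}$ induce the decomposition maps. Applying
  $\BB(P;-)$ to the finite resolution of Proposition \ref{resol}
  therefore gives
  \begin{equation}\label{greg}
    H^bC_\pi(P)\simeq H^b\greg_\pi(P),
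  \end{equation}
  which proves the theorem.
\end{proof}

A black vertex requires at least three blocks, hence $n\geq5$. So if
$P$ is Koszul, the four products are Koszul up to arity $4$. Vallette's
counterexample \cite{Va08} is the free operad on one commutative
product. There $P^\vee(3)=0$, and $H^1\greg_\pi(P)=k$ when $\pi$
consists of three pairs. The next statement shows that condition 3
cannot be restricted to bounded arity.

\begin{prop}
  For every $N\geq5$ there is a finitely generated binary Koszul
  operad $P$ whose four products are Koszul in all arities less than
  $N$, but not in arity $N$.
\end{prop}
\begin{proof}
  Put $m=N-5$. Let $Q$ be the symmetric operad associated with the
  nonsymmetric operad on binary generators
  $\mu,\beta,a,b_0,\dots,b_m$, with relations
  \begin{gather*}
    \mu\circ_1a=\sum_{i=1}^m\mu\circ_2b_i,\qquad
    \mu\circ_2b_0=0,\qquad \beta\circ_1\mu=0,\\
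    b_i\circ_2b_j=0\quad\text{for }j\neq i+1 .
  \end{gather*}
  The left sides are the leading terms for the path-lexicographic
  order. The first overlaps only with $\mu\circ_2b_0$ and with
  $\beta\circ_1\mu$, and both overlaps reduce to zero in either way.
  The other relations are monomial. So the normal monomials form a PBW
  basis, and $Q$ and $P=Q^!$ are Koszul \cite{Ho}.

  Let $a^{(r)}$ be the left comb on $r\geq1$ copies of $a$. The normal
  form of $\mu\circ_1a^{(r)}$ is the sum of the right combs
  $\mu\,b_ib_{i+1}\cdots b_{i+r-1}$ for $1\leq i\leq m-r+1$. Thus
  \begin{equation}\label{nil}
    \mu\circ_1a^{(r)}\neq0\iff r\leq m .
  \end{equation}
  The dual of $\greg_\pi(P)$ consists of Greg trees decorated by $Q$.
  Its differential contracts, with signs, the edges having a black
  end. Take a black vertex $\mu$, with $a^{(m+1)}$ and $b_0$ on its
  two inputs, and graft it on the first input of $\beta$. All three
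  contractions vanish. This cycle is not a boundary, since three
  blocks allow only one black vertex. Its arity is $m+5=N$.

  For smaller arities, colour the inputs and outputs as follows:
  \begin{equation*}
    \mu:(\mathsf x,\mathsf y)\to\mathsf z,\quad
    \beta:(\mathsf z,\mathsf d)\to\mathsf w,\quad
    a:(\mathsf x,\mathsf d)\to\mathsf x,\quad
    b_i:(\mathsf d,\mathsf y)\to\mathsf y .
  \end{equation*}
  The relations of $Q$ are well coloured and homogeneous. Hence $P$ is
  graded by the colours of the legs, and ill-coloured composites
  vanish in $P$. Cutting along ill-coloured edges writes
  $\BB(\perm\otimes P)(n)$ as a sum of tensor products of
  well-coloured summands, of arities at most $n$. The well-coloured
  summand of $\BB(P;X)$ is natural in $X$, so Theorem \ref{main} and
  \eqref{greg} restrict to it. It therefore suffices to treat
  well-coloured Greg trees, decorated by well-coloured monomials.

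  In such a tree $\mu$ occurs at most once. Every other generator has
  an input of colour $\mathsf d$, which must be a leg. So there is at
  most one black vertex, and it is decorated by $\mu$. The vertex on
  its left input is some $a^{(r)}$, and the arity is at least $r+4$.
  In arity less than $N$, this forces $r\leq m$.

  Contraction of this left edge is then injective. Indeed
  \eqref{nil} applies, and the original planar tree is recovered by
  splitting the unique vertex with output colour $\mathsf z$. This
  contraction lowers the number of vertices with output colour
  $\mathsf x$, and the other two do not. So the differential is
  injective on trees with one black vertex, and there is no homology
  for $b>0$.
\end{proof}

\subsection{Iterated products}

Call a tree with leaves $J\sqcup\{*\}$ a \emph{ladder} if all its
vertices lie on the path from $*$ to the root. The ladders span a
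subcomplex $D_P(J)$ of $\BB(P)(J\sqcup\{*\})$. We put
$D_P(\emptyset)=k$. This is the bar complex of the twisted associative
algebra $\partial P$, which is called Koszul if $H^bD_P(J)=0$ for all
$J$ and all $b>0$. Khoroshkin \cite{Kh} showed, for Koszul $P$ in
characteristic zero, that this is equivalent to the PBW property for
the enveloping algebras of $P^!$-algebras.

\begin{prop}\label{iter}
  Suppose that $\partial P$ is Koszul, and let $R$ be one of the four
  factors. Then $R\otimes P$ and $\partial(R\otimes P)$ are Koszul.
\end{prop}
\begin{proof}
  We use rooted trees on $I$, as in the description of $\prelie$ in
  \cite{CL}. Given a basis element of $\perm(T)$, let $\bar v$ and
  $\bar f$ be the leaves reached from a vertex $v$ and from an input
  $f$ through marked inputs. Define a rooted tree $\rho$ with vertex
  set $I$ by making $\bar f$ a child of $\bar v$, for each unmarked
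  input $f$ of each $v$.

  Contracting a marked edge preserves $\rho$. Contracting an unmarked
  edge from $w$ to $v$ moves at least one child of $\bar w$ to its
  parent $\bar v$, and so lowers the sum of the depths in $\rho$.
  Filter $\BB(\perm\otimes P)(I)$ by this sum. For fixed $\rho$, the
  vertices with $\bar v=i$ form a ladder, whose unmarked inputs are
  indexed by the children of $i$. The associated graded complex is
  therefore
  \begin{equation*}
    \bigoplus_\rho\ \bigotimes_{i\in I}D_P(\text{children of $i$ in }\rho).
  \end{equation*}
  Its cohomology lies in degree $0$. So $\perm\otimes P$ is Koszul,
  and so is $R\otimes P$ by Theorem \ref{crit}.

  In a ladder, every vertex bears a leg. So $Y^b_\pi$ vanishes on
  ladders for $b>0$. By Proposition \ref{resol} and the decomposition
  of the system $R$, the restriction of $R$ to ladders is a sum of
  shifted systems $Y_\Gamma$, with $\Gamma$ a ladder. The ladder part
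  of $\BB(P;Y_\Gamma)$ is a tensor product of complexes $D_P$, one for
  each vertex of $\Gamma$. Hence $D_{R\otimes P}(J)$ has cohomology
  only in degree $0$.
\end{proof}

\begin{rema}
  The hypothesis is not necessary for $R\otimes P$ to be Koszul. In
  characteristic zero it fails for the Poisson operad \cite{Kh},
  although the pre-Poisson operad, dual to its product with $\perm$,
  is Koszul \cite{DT}. Theorem \ref{crit} transfers this last result
  to the other three products.
\end{rema}

\section{Dual operads}

Say that a binary operad is \emph{Koszul over $\ZZ$} if it is
quadratic, its components are free of finite rank, and it is Koszul
over every field.

\begin{theo}\label{classic}
  Let $P$ be $\com$, $\as$ or $\lie$, and let $R_1,\dots,R_r$ be any
  sequence of factors among $\pasc$, $\perm$, $\ctri$ and $\com_2$.
  Then $R_1\otimes\dots\otimes R_r\otimes P$ and its quadratic dual
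  are Koszul over $\ZZ$.
\end{theo}
\begin{proof}
  The complex $D_\com(J)$ is the multilinear part of the bar complex
  of the polynomial algebra on $J$. The module $\lie(J\sqcup\{*\})$
  has the basis $[j_1,[j_2,\dots,[j_p,*]\dots]]$, in which composition
  at $*$ is concatenation. So $D_\lie(J)$ is a sum, over the orderings
  of $J$, of homogeneous parts of the bar complex of $k[x]$. Likewise
  $D_\as(J)$ is a sum, over the orderings of $J\sqcup\{*\}$, of
  bihomogeneous parts of the bar complex of $k[x,y]$. Here $x$ and $y$
  count the letters on either side of $*$. Polynomial algebras are
  Koszul, so $\partial P$ is Koszul. By Proposition \ref{iter}, the
  product $O$ of the statement is Koszul over every field.

  Its components are free over $\ZZ$. The map to $O$ from the free
  operad on $O(2)$ is onto modulo every prime, hence onto. Its kernel
  is then a direct summand. This kernel is generated in arity three
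  modulo every prime, hence also over $\ZZ$. So $O$ is quadratic, and
  the formation of $O^!$ commutes with base change.

  Over each field, $O^!$ is Koszul because $O$ is \cite{GK,Fr}. The
  dimension of $O^!(n)$ is then the Euler characteristic of
  $\BB(O)(n)$ for our grading, which does not depend on the field.
  Hence $O^!(n)$ is free over $\ZZ$.
\end{proof}

\begin{prop}
  Over $\ZZ$, we have $\trias\simeq\pasc\otimes\as$ and
  $\amalg\simeq\pasc\otimes\lie$. The operads $\pasc$, $\trias$,
  $\amalg$, $\Lambda$, $K$ and $\Pi$ of \cite{Ch} are Koszul over
  $\ZZ$.
\end{prop}
\begin{proof}
  The two isomorphisms are established over $\QQ$ in \cite[\S4]{Ch},
  by maps identifying the integral binary generators. By Theorem
  \ref{classic}, both sides are quadratic over $\ZZ$. Their lattices
  of relations are saturated, one being an orthogonal complement and
  the other a kernel. They agree over $\QQ$, so they are equal. The
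  second assertion is now a case of Theorem \ref{classic}.
\end{proof}

\begin{rema}
  The spectral sequence argument of \cite[\S1.3]{Ch} carries
  Koszulness over to these six operads endowed with their
  differentials.
\end{rema}

\section{Generating series}

Let $Q$ be any finitely generated ungraded binary quadratic operad
over a field, Koszul or not. The black product $R^!\bullet Q$ is dual
to the operad generated by $R(2)\otimes Q^!(2)$, subject to the
relations of arity three that hold in $R\otimes Q^!$. The operads
$\prelie\bullet Q$ and $\postlie\bullet Q$ are the two dendriform
splittings of $Q$ \cite{BBGN}. The operad $\lie_2\bullet Q$, with
$\lie_2=\com_2^!$, encodes two linearly compatible $Q$-structures
\cite{St}. It is graded by the number of operations taken from the
second structure.

We write $\dim_q$ for the dimension graded in this way. Following
\cite{Ch}, $\dim_t$ counts an element of degree $j$ of
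$\Lambda\bullet Q$ as $(-t)^j$.

\begin{theo}\label{series}
  The polynomial $h(q)=\dim_q(\lie_2\bullet Q)(n)$ is palindromic
  about $(n-1)/2$ and unimodal, and
  \begin{gather*}
    \dim(\prelie\bullet Q)(n)=h(1),\qquad
    \dim(\postlie\bullet Q)(n)=h(2),\\
    \dim_t(\Lambda\bullet Q)(n)=h(1-t).
  \end{gather*}
\end{theo}
\begin{proof}
  The space $H^0\BB(R\otimes Q^!)(n)$ depends only on the binary
  operations and their relations of arity three. It has the graded
  dimension of $(R^!\bullet Q)(n)$. Theorem \ref{main} then gives all
  the formulas, with
  \begin{equation*}
    h(q)=\sum_{\pi\in\DD_n}h_\pi(q)\,\dim H^0C_\pi(Q^!).
  \end{equation*}
  Each $h_\pi$ is a product of palindromic unimodal polynomials with
  nonnegative coefficients, so it is palindromic and unimodal. Its
  exponents run from $|\pi|-1$ to $n-|\pi|$, so its centre is
  $(n-1)/2$ for every $\pi$.
\end{proof}

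The equality of dimensions for $\prelie\bullet Q$ and
$\lie_2\bullet Q$ was known for $Q=\lie$ and $Q=\as$, by computation
of both sides \cite{DK,Do}. For $Q=\com$ we have
$\Lambda\bullet Q=\Pi$, and $h$ is the $h$-polynomial of the
permutohedron. Thus the Dehn--Sommerville relations, which hold for
$\Pi$ and $K$ for geometric reasons, hold for every $\Lambda\bullet Q$.

\begin{prop}
  We have $\dim_t\Lambda(n)=\prod_{j=1}^{n-1}(n-jt)$, as predicted in
  \cite[\S6]{Ch}.
\end{prop}
\begin{proof}
  The exponential generating series of $\pasc$ is
  $(e^x-e^{(1-t)x})/t$. By Koszulness, that of $\Lambda$ is the
  compositional inverse of $y=e^{-x}(e^{tx}-1)/t$. With
  $w=(e^{tx}-1)/t$, we have $w=y(1+tw)^{1/t}$ and $x=\ln(1+tw)/t$.
  Lagrange inversion gives
  \begin{equation*}
    [y^n]\,x=\frac1n\,[w^{n-1}](1+tw)^{n/t-1}
    =\frac1{n!}\prod_{j=1}^{n-1}(n-jt).\qedhere
  \end{equation*}
\end{proof}

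The table collects the multiplicities of Theorem \ref{main} and the
case $Q=\lie$ of Theorem \ref{series}. Products run over
$1\leq j\leq n-1$.

\begin{center}
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{|l|l|l|l|}
    \hline
    $R$ & multiplicity of $C_\pi$ & $R^!$ & dimension of $R^!(n)$\\
    \hline
    $\com_2$ & $h_\pi(q)$ & $\lie_2$ & $\prod(n-j+jq)$\\
    $\perm$ & $h_\pi(1)$ & $\prelie$ & $n^{n-1}$\\
    $\pasc$ & $h_\pi(1-t)$ & $\Lambda$ & $\prod(n-jt)$\\
    $\ctri$ & $h_\pi(2)$ & $\postlie$ & $(2n-1)!/n!$\\
    \hline
  \end{tabular}
\end{center}

\end{document}
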